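\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{mathrsfs}
\usepackage{mathtools}
\usepackage{amssymb}
\numberwithin{equation}{section}
\usepackage[colorlinks]{hyperref}

\renewcommand{\H}{{\rm H}}
\newcommand{\M}{{\rm M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{{\rm T}}
\newcommand{\E}{{\rm E}}
\newcommand{\X}{{\rm X}}
\newcommand{\I}{{\rm I}}
\newcommand{\LIP}{{\rm LIP}}
\newcommand{\Lip}{{\rm Lip}}
\newcommand{\lip}{{\rm lip}}
\newcommand{\Der}{{\rm Der}^{2,2}}
\newcommand{\dv}{{\rm div}}
\newcommand{\sfd}{{\sf d}}
\newcommand{\dcc}{{\sf d}_{\rm CC}}
\renewcommand{\d}{{\mathrm d}}
\renewcommand{\b}{\boldsymbol b}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}{\penalty-20\null\hfill\(\blacksquare\)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
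\newtheorem{remark}[theorem]{Remark}

\title[Infinitesimal Hilbertianity of sub-Riemannian manifolds by convolution]
{Universal infinitesimal Hilbertianity of sub-Riemannian manifolds:
a proof by convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of two theorems of Le Donne, Lu\v{c}i\'{c}, and
Pasqualetto. On a complete sub-Finsler manifold of possibly varying rank,
weighted by any Radon measure, derivations embed isometrically into horizontal
vector fields; in the sub-Riemannian case, the Sobolev space is therefore
Hilbert. The proof rests on one estimate for the ordinary convolution in a
chart. It needs neither an approximation of the distance nor the superposition
principle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\paragraph{\it General overview}\ \
Following Gigli \cite{Gigli}, a metric measure space is called
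\emph{infinitesimally Hilbertian} when its Sobolev space \(W^{1,2}\) is a
Hilbert space. Le Donne, Lu\v{c}i\'{c}, and Pasqualetto \cite{LLP} showed that a
complete sub-Riemannian manifold has this property for every Radon measure. The
difficulty is that the measure may be concentrated on the set where a given
Lipschitz function is not differentiable, so that information valid
Lebesgue-almost everywhere is of no direct use.

The natural remedy is to smooth Lipschitz functions while controlling their
slope at \emph{every} point. In the introduction of \cite{LLP} this route is set
aside, because convolution does not appear to respect Carnot--Carath\'{e}odory
Lipschitz constants. In this note we observe that it respects them up to an
error that tends to zero, by the commutator argument of Friedrichs, and that
both main theorems of \cite{LLP} follow quickly from this fact.
\bigskip

\paragraph{\it Outline of the paper}\ \
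The setting is that of \cite{LLP}, and is recalled in Sections \ref{s:der} and
\ref{s:sF}. In particular, the rank of the horizontal bundle \(\H\M\) may vary,
and the norm of a sub-Finsler structure is only assumed to be continuous. We
write \(\Der(\M;\mu)\) for the space of derivations whose pointwise norm and
divergence are in \(L^2(\mu)\), and \(L^2(\H\M;\mu)\) for the space of
square-integrable horizontal vector fields.

\begin{theorem}[Embedding theorem]\label{thm:embedding}
Consider a sub-Finsler manifold \((\M,\E,\sigma,\psi)\) whose distance \(\dcc\)
is complete, and a Radon measure \(\mu\geq 0\) on \(\M\). For each
\(\b\in\Der(\M;\mu)\) there is exactly one \(\I(\b)\in L^2(\H\M;\mu)\) with
\begin{equation}\label{eq:I}
\d f\big[\I(\b)\big]=\b(f)\;\;\;\mu\text{-a.e.}
\quad\text{ for every }f\in C^1_c(\M).
\end{equation}
The map \(\I\) is linear, and \(\|\I(\b)(x)\|_x=|\b|(x)\) for
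\(\mu\)-a.e.\ \(x\in\M\).
\end{theorem}

\begin{theorem}[Infinitesimal Hilbertianity]\label{thm:uiH}
If, in addition, \((\M,\E,\sigma,\psi)\) is sub-Riemannian, then
\(W^{1,2}(\M,\dcc,\mu)\) is a Hilbert space.
\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{LLP}, except that the first is stated
there for finite measures only. The proof has three ingredients:
\begin{itemize}
\item[\(\rm a)\)] Convolution in charts approximates a Lipschitz function \(f\)
by smooth functions whose horizontal differentials are, in the limit, bounded at
every point by the asymptotic Lipschitz constant of \(f\)
(Section \ref{s:approx}).
\item[\(\rm b)\)] By finite-dimensional duality, a derivation \(\b\) acts on
\(C^1\) functions as a horizontal vector field of norm at most \(|\b|\). Item a)
and an integration by parts give the opposite inequality
(Section \ref{ss:embedding}).
\item[\(\rm c)\)] The Riesz representation theorem turns Theorem
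\ref{thm:embedding} into Theorem \ref{thm:uiH} (Section \ref{ss:uiH}).
\end{itemize}
Apart from textbook analysis, the only results used without proof are the
theorems of Chow--Rashevskii and Hopf--Rinow, stated in Theorem \ref{thm:Chow}.
\bigskip

\paragraph{\it Comparison with previous works}\ \
The proof in \cite{LLP} follows the scheme of \cite{DGPS}. The vector field
\(\I(\b)\) is obtained there from the superposition principle of Paolini and
Stepanov \cite{PS}, by disintegrating a measure on curves and averaging
velocities. Its norm is computed by combining a monotone approximation of
\(\dcc\) by Finsler distances, a smoothing theorem on Finsler manifolds, and a
formula for \(|\b|\) in terms of distance functions. A locality theorem for weak
gradients then removes the finiteness of \(\mu\). None of these tools is used
here. (Accordingly, we do not reprove the Finsler approximation, which has its
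own interest.)

Among later works, Rizzi and Stefani \cite[Theorem 1.8]{RS} gave a simpler proof
of Theorem \ref{thm:uiH} for smooth positive measures. Essebei and Pasqualetto
\cite[Theorem A.1]{EP} approximated Lipschitz functions by smooth ones with the
same Lipschitz constant, but their result reaches sub-Finsler manifolds through
the Finsler approximation of \cite{LLP}. There are also two general criteria for
infinitesimal Hilbertianity. The one in \cite{FSS} takes as input a suitable
approximation of distance functions. The one in \cite{NPS} asks that tangent
spaces split off lines, which fails in the Heisenberg group.

The individual ideas below are not new. Lemma \ref{lem:conv} is a pointwise form
of the commutator lemma of Friedrichs \cite{F}. That lemma was applied to
Carnot--Carath\'{e}odory spaces by Franchi, Serapioni, and Serra Cassano
\cite{FSSC} and by Garofalo and Nhieu \cite{GN}. The closest precedent for
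Section \ref{s:approx} is the work of Cowling and Martini \cite{CM}, who use
flows and mollifiers to study Lipschitz functions in sub-Finsler geometry.
Smooth approximation was used to prove universal infinitesimal Hilbertianity in
\cite{GP} for Euclidean spaces, and in \cite{LP} for Riemannian manifolds and
Carnot groups. Recovering a vector field from the action of a derivation on
coordinates is standard (cf.\ \cite{W}), and item c) is the argument of
\cite[Theorem 3.1]{NPS}. The contribution of this note is to show that these
elementary tools suffice for the theorems of \cite{LLP} in full generality.

\section{Derivations and Sobolev functions}\label{s:der}
The definitions in this section are due to Di Marino \cite{DM}. Let
\((\X,\sfd)\) be a complete separable metric space, and let \(\mu\geq 0\) be a
Borel measure that is finite on bounded sets. We write \(\LIP_{bs}(\X)\) for the
Lipschitz functions with bounded support, \(\Lip(f)\) for the Lipschitz constant
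of \(f\), and
\[
\lip_a(f)(x)\coloneqq\inf_{r>0}\Lip\big(f|_{B_r(x)}\big)
\]
for its \emph{asymptotic Lipschitz constant}, which is upper semicontinuous in
\(x\).

\begin{definition}[Derivations]
A \emph{derivation} is a linear map \(\b\) from \(\LIP_{bs}(\X)\) to Borel
functions modulo \(\mu\)-null sets, such that \(\b(fg)=f\,\b(g)+g\,\b(f)\) and,
for some Borel function \(G\colon\X\to[0,+\infty)\),
\begin{equation}\label{eq:loc}
|\b(f)|\leq G\,\lip_a(f)\;\;\;\mu\text{-a.e.}
\quad\text{ for every }f\in\LIP_{bs}(\X).
\end{equation}
The \(\mu\)-a.e.\ least such \(G\) is the \emph{pointwise norm} \(|\b|\). We
write \(\b\in\Der(\X;\mu)\) if \(|\b|\in L^2(\mu)\) and there is
\(\dv(\b)\in L^2(\mu)\) with \(\int\b(f)\,\d\mu=-\int f\,\dv(\b)\,\d\mu\) for
all \(f\in\LIP_{bs}(\X)\).
\end{definition}

If \(\b\in\Der(\X;\mu)\) and \(\varphi\in\LIP_{bs}(\X)\), the Leibniz rule shows
that \(\varphi\b\in\Der(\X;\mu)\), with
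\(\dv(\varphi\b)=\varphi\,\dv(\b)+\b(\varphi)\).

\begin{definition}[Sobolev space]\label{def:Sobolev}
A function \(f\in L^2(\mu)\) is in \(W^{1,2}(\X,\sfd,\mu)\) if there are a
linear map \(L_f\colon\Der(\X;\mu)\to L^1(\mu)\) and a non-negative
\(G\in L^2(\mu)\) such that
\[
\int L_f(\b)\,\d\mu=-\int f\,\dv(\b)\,\d\mu,\qquad
L_f(\varphi\b)=\varphi\,L_f(\b),\qquad
|L_f(\b)|\leq G\,|\b|\;\;\;\mu\text{-a.e.}
\]
for all \(\b\in\Der(\X;\mu)\) and \(\varphi\in\LIP_{bs}(\X)\). The
\(\mu\)-a.e.\ least such \(G\) is denoted by \(|Df|\), and
\(\|f\|^2_{W^{1,2}}\coloneqq\int\big(f^2+|Df|^2\big)\,\d\mu\).
\end{definition}

The map \(L_f\) is unique, because
\(\int\varphi\,L_f(\b)\,\d\mu=-\int f\,\dv(\varphi\b)\,\d\mu\) for all
\(\varphi\). In \cite{DM,LLP} one asks that \(L_f\) be continuous, and the
existence of \(G\) is then recorded in order to define \(|Df|\). The two
formulations are equivalent.

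\section{Sub-Finsler manifolds}\label{s:sF}
\subsection{Definitions and classical facts}
Let \(\M\) be a connected smooth manifold of dimension \(n\geq 1\).

\begin{definition}[Sub-Finsler manifold]
Let \(\E\) be a smooth vector bundle over \(\M\), let
\(\sigma\colon\E\to[0,+\infty)\) be continuous and a norm on each fiber, and let
\(\psi\colon\E\to\T\M\) be a smooth bundle morphism. We call
\((\M,\E,\sigma,\psi)\) a \emph{sub-Finsler manifold} if the images under
\(\psi\) of the smooth sections of \(\E\), together with their iterated Lie
brackets, span every tangent space. It is \emph{sub-Riemannian} if \(\sigma\)
comes from a smooth scalar product on \(\E\).
\end{definition}

Put \(\mathcal D_x\coloneqq\psi(\E_x)\) and
\(\H\M\coloneqq\bigsqcup_x\mathcal D_x\). For \(v\in\T_x\M\), set
\[
\|v\|_x\coloneqq\inf\big\{\sigma(u)\;\big|\;u\in\E_x,\ \psi(u)=v\big\}.
\]
This is \(+\infty\) outside \(\mathcal D_x\). On \(\mathcal D_x\) it is a
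quotient norm, hence a Hilbert norm in the sub-Riemannian case. A curve
\(\gamma\colon[0,1]\to\M\) is \emph{horizontal} if it is Lipschitz in charts and
\(\dot\gamma_t=\psi(u_t)\) a.e., for some bounded measurable
\(t\mapsto u_t\in\E_{\gamma_t}\). Its length is
\(\int_0^1\|\dot\gamma_t\|_{\gamma_t}\,\d t\), and \(\dcc(x,y)\) is the infimum
of the lengths of horizontal curves from \(x\) to \(y\).

\begin{theorem}[Chow--Rashevskii, Hopf--Rinow]\label{thm:Chow}
The function \(\dcc\) is a length distance, and its topology is that of the
manifold. If it is complete, then closed bounded sets are compact.
\end{theorem}

See \cite[Chapter 3]{ABB} for the first assertion, noting that \(\sigma\) is
locally comparable to a smooth Euclidean norm, and \cite[Section 2.5]{BBI} for
the second.

From now on we fix a sub-Finsler manifold with \(\dcc\) complete, and a Radon
measure \(\mu\geq 0\) on it. Thus \(\mu\) is finite on bounded sets, and
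functions in \(\LIP_{bs}(\M)\) have compact support. The balls \(B_r(x)\) and
the symbols \(\Lip\) and \(\lip_a\) always refer to \(\dcc\).

\subsection{Duality in the horizontal bundle}
For \(p\in\T_x^*\M\) and \(f\in C^1(\M)\), set
\[
\|p\|_x^*\coloneqq\max\big\{p[\psi(u)]\;\big|\;u\in\E_x,\ \sigma(u)\leq 1\big\},
\qquad|\d_\H f|(x)\coloneqq\|\d_x f\|_x^*.
\]
The seminorm \(\|p\|_x^*\) is the dual norm of \(p|_{\mathcal D_x}\). It is
continuous in \((x,p)\), since in a trivialisation of \(\E\) it equals
\(\max_{|u|=1}p[\psi(x,u)]/\sigma(x,u)\).

Using a countable atlas and cut-off functions, fix a countable \(\Q\)-vector
space \(\mathscr C\subseteq C^\infty_c(\M)\) such that, near each point, some
\(n\) elements of \(\mathscr C\) form a coordinate system. Then
\(\{\d_x g:g\in\mathscr C\}\) is dense in \(\T_x^*\M\) for every \(x\).

\begin{lemma}\label{lem:dual}
For all \(x\in\M\) and \(v\in\T_x\M\), we have
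\(\|v\|_x=\sup\big\{\d_x g[v]\;\big|\;g\in\mathscr C,\ |\d_\H g|(x)<1\big\}\).
\end{lemma}
\begin{proof}
By density, the supremum equals that of \(p[v]\) over the open set
\(\{\|p\|_x^*<1\}\). If \(v\in\mathcal D_x\), this is \(\|v\|_x\) by duality in
\(\mathcal D_x\). If \(v\notin\mathcal D_x\), the covectors that vanish on
\(\mathcal D_x\) show that it is \(+\infty\).
\end{proof}

In particular, \(\|V\|\colon x\mapsto\|V(x)\|_x\) is a Borel function for every
Borel vector field \(V\). We let \(L^2(\H\M;\mu)\) be the space of Borel
sections \(V\) of \(\H\M\), modulo \(\mu\)-null sets, whose norm
\((\int\|V\|^2\,\d\mu)^{1/2}\) is finite. It is complete by the usual
Riesz--Fischer argument, as each \(\mathcal D_x\) is finite-dimensional. In the
sub-Riemannian case it is a Hilbert space.

\begin{lemma}\label{lem:C1}
Every \(f\in C^1_c(\M)\) belongs to \(\LIP_{bs}(\M)\), and
\(\lip_a(f)\leq|\d_\H f|\) everywhere.
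\end{lemma}
\begin{proof}
Along a horizontal curve,
\(|(f\circ\gamma)'_t|\leq|\d_\H f|(\gamma_t)\,\|\dot\gamma_t\|_{\gamma_t}\) for
a.e.\ \(t\). Integrating, we get \(\Lip(f)\leq\max_\M|\d_\H f|\). The distance
between two points of \(B_r(x)\) can be computed with curves of length less than
\(2r\), and these stay in \(B_{3r}(x)\). Hence
\(\Lip(f|_{B_r(x)})\leq\sup_{B_{3r}(x)}|\d_\H f|\). Let \(r\to 0\) and use the
continuity of \(|\d_\H f|\).
\end{proof}

\section{Smooth approximation of Lipschitz functions}\label{s:approx}
Fix a smooth kernel \(k\geq 0\) with integral \(1\) and compact support in the
open unit ball of \(\R^n\), and put \(k_\eps(z)\coloneqq\eps^{-n}k(z/\eps)\).
Open Euclidean balls are denoted by \(D_r(x)\).

To differentiate \(f*k_\eps\) along a horizontal vector field, we move the
variable of integration by the flow of that field. The increments of \(f\) are
then horizontal. The kernel is deformed at a rate that is bounded in \(L^1\)
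independently of \(\eps\), so the resulting error is controlled by the
oscillation of \(f\).

\begin{lemma}\label{lem:conv}
Let \(U\subseteq\M\) be an open set, identified with \(\R^n\) by a chart, and
identify \(\E|_U\) with \(\R^n\times\R^m\). Given \(f\in\LIP_{bs}(\M)\), define
\(f_\eps\coloneqq f|_U*k_\eps\in C^\infty(U)\) for \(\eps\in(0,1]\). Then the
functions \(|\d_\H f_\eps|\) are uniformly bounded on each compact subset of
\(U\), and
\[
\varlimsup_{\eps\to 0}|\d_\H f_\eps|(x)\leq\lip_a(f)(x)
\quad\text{ for every }x\in U.
\]
\end{lemma}
\begin{proof}
Let \(K\subseteq U\) be compact. The pairs \((x,u)\in K\times\R^m\) with
\(\sigma(x,u)\leq 1\) form a compact set. By smoothness of \(\psi\) and
continuity of \(\sigma\) and \(f\), there are a constant \(C\) and a bounded
function \(\omega\), with \(\omega(\eps)\to 0\) as \(\eps\to 0\), such that
\begin{equation}\label{eq:moduli}
\|\partial_y\psi(y,u)\|_{\rm op}\leq C,\qquad
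\sigma(y,u)\leq 1+\omega(\eps),\qquad
|f(y)-f(x)|\leq\omega(\eps)
\end{equation}
for all such pairs, all \(\eps\in(0,1]\), and all \(y\in D_\eps(x)\). We claim
that
\begin{equation}\label{eq:key}
|\d_\H f_\eps|(x)\leq\big(1+\omega(\eps)\big)\,\Lip\big(f|_{D_{2\eps}(x)}\big)
+C\big(\|\nabla k\|_{L^1}+n\big)\,\omega(\eps)
\quad\text{ for every }x\in K.
\end{equation}
This implies the statement, because each ball \(B_r(x)\) contains
\(D_{2\eps}(x)\) once \(\eps\) is small.

Fix \(\eps\), \(x\in K\), and \(u\in\R^m\) with \(\sigma(x,u)\leq 1\). Write
\(D\coloneqq D_\eps(x)\) and \(\ell\coloneqq\Lip(f|_{D_{2\eps}(x)})\).
Subtracting a constant from \(f\) affects neither \eqref{eq:moduli} nor
\eqref{eq:key}, so we may assume \(f(x)=0\). Let \(\Phi_t\) be the local flow of
the smooth vector field \(Y\coloneqq\psi(\cdot,u)\). For small \(t\geq 0\), the
set \(\Phi_t(D)\) lies in \(D_{2\eps}(x)\) and contains the support of
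\(z\mapsto k_\eps(\Phi_t(x)-z)\). The substitution \(z=\Phi_t(y)\) gives
\[
f_\eps(\Phi_t(x))=\int_D f(\Phi_t(y))\,w_t(y)\,\d y,\quad\text{ where }
w_t(y)\coloneqq k_\eps\big(\Phi_t(x)-\Phi_t(y)\big)\det\nabla\Phi_t(y)\geq 0.
\]
Therefore
\begin{equation}\label{eq:split}
\frac{f_\eps(\Phi_t(x))-f_\eps(x)}{t}
=\int_D\frac{f(\Phi_t(y))-f(y)}{t}\,w_t(y)\,\d y
+\int_D f(y)\,\frac{w_t(y)-w_0(y)}{t}\,\d y.
\end{equation}
We let \(t\searrow 0\). The left-hand side tends to \(\d_x f_\eps[\psi(x,u)]\).

The flow lines of \(Y\) are horizontal, so
\(|f(\Phi_t(y))-f(y)|\leq\ell\int_0^t\sigma(\Phi_s(y),u)\,\d s\) for \(y\in D\).
Hence the upper limit of the first integral in \eqref{eq:split} is at most
\[
\ell\int_D\sigma(y,u)\,k_\eps(x-y)\,\d y\leq\big(1+\omega(\eps)\big)\,\ell.
\]
Since \(w_t(y)\) is smooth in \((t,y)\) near \(\{0\}\times\bar D\), the second
integral tends to
\[
\int_D f(y)\Big(\nabla k_\eps(x-y)\cdot\big(Y(x)-Y(y)\big)
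+k_\eps(x-y)\,{\rm tr}\,\nabla Y(y)\Big)\,\d y.
\]
For \(y\in D\), \eqref{eq:moduli} gives \(|f(y)|\leq\omega(\eps)\),
\(|Y(x)-Y(y)|\leq C\eps\), and \(|{\rm tr}\,\nabla Y(y)|\leq nC\). As
\(\|\nabla k_\eps\|_{L^1}=\|\nabla k\|_{L^1}/\eps\), the last integral is at
most \(C(\|\nabla k\|_{L^1}+n)\,\omega(\eps)\). Taking the maximum over \(u\)
proves \eqref{eq:key}.
\end{proof}

\begin{proposition}\label{prop:approx}
Every \(f\in\LIP_{bs}(\M)\) is the uniform limit of functions
\(f_j\in C^\infty_c(\M)\), supported in a common compact set, such that
\[
\sup_j\max_\M|\d_\H f_j|<+\infty\qquad\text{ and }\qquad
\varlimsup_{j\to\infty}|\d_\H f_j|(x)\leq\lip_a(f)(x)
\quad\text{ for every }x\in\M.
\]
\end{proposition}
\begin{proof}
Cover the support of \(f\) by finitely many sets \(U_i\) as in Lemma
\ref{lem:conv}. Choose non-negative \(\chi_i\in C^\infty_c(U_i)\) with
\(\sum_i\chi_i\leq 1\) on \(\M\) and \(\sum_i\chi_i=1\) near the support of
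\(f\). Let \(f_{ij}\) be the convolution of \(f\) with \(k_{1/j}\) in \(U_i\),
and put \(f_j\coloneqq\sum_i\chi_i f_{ij}\). As \(f\) is continuous,
\(f_{ij}\to f\) uniformly on the support of \(\chi_i\), so \(f_j\to f\)
uniformly. Since \(f\sum_i\d\chi_i=0\), we have
\[
\d f_j=\sum_i\chi_i\,\d f_{ij}+\sum_i(f_{ij}-f)\,\d\chi_i.
\]
The seminorm of the second sum tends to zero uniformly. That of the first is at
most \(\sum_i\chi_i\,|\d_\H f_{ij}|\), and Lemma \ref{lem:conv} concludes the
proof.
\end{proof}

\section{Main results: embedding and infinitesimal Hilbertianity}
\subsection{The embedding theorem}\label{ss:embedding}
\begin{proof}[Proof of Theorem \ref{thm:embedding}]
Fix \(\b\in\Der(\M;\mu)\). By \eqref{eq:loc} and Lemma \ref{lem:C1},
\begin{equation}\label{eq:b_C1}
|\b(f)|\leq|\b|\,|\d_\H f|\;\;\;\mu\text{-a.e.}
\quad\text{ for every }f\in C^1_c(\M).
\end{equation}

\noindent\textsc{Existence.}
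Choose real-valued Borel representatives of \(|\b|\) and of \(\b(g)\), for
\(g\in\mathscr C\). Since \(\mathscr C\) is countable, there is a Borel null set
\(N\) such that, for \(x\notin N\), the map \(g\mapsto\b(g)(x)\) is
\(\Q\)-linear on \(\mathscr C\) and satisfies
\(|\b(g)(x)|\leq|\b|(x)\,\|\d_x g\|_x^*\). Thus \(\d_x g\mapsto\b(g)(x)\) is well
defined, \(\Q\)-linear, and Lipschitz on a dense \(\Q\)-subspace of
\(\T_x^*\M\). Its continuous extension is a linear functional on \(\T_x^*\M\),
that is, a vector \(V(x)\in\T_x\M\) with
\[
\d_x g[V(x)]=\b(g)(x)\quad\text{ for every }g\in\mathscr C.
\]
Put \(V\coloneqq 0\) on \(N\). In local coordinates taken from \(\mathscr C\),
the components of \(V\) off \(N\) are among the functions \(\b(g)\), so \(V\) is
Borel. Lemma \ref{lem:dual} gives \(\|V\|\leq|\b|<+\infty\) off \(N\). Hence
\(V\) is horizontal and belongs to \(L^2(\H\M;\mu)\).

Now let \(f\in C^1_c(\M)\). By \eqref{eq:b_C1}, outside a single null set we have
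\[
\big|\b(f)-\d f[V]\big|=\big|\b(f-g)-\d(f-g)[V]\big|
\leq 2\,|\b|\,|\d_\H(f-g)|\quad\text{ for all }g\in\mathscr C.
\]
At each point, the infimum over \(g\) of the right-hand side is zero. So
\(\I(\b)\coloneqq V\) satisfies \eqref{eq:I}.
\smallskip

\noindent\textsc{Uniqueness and linearity.}
The countably many identities \eqref{eq:I} with \(f\in\mathscr C\) determine
\(\I(\b)\) almost everywhere. It follows that \(\I\) is linear, and also that
\begin{equation}\label{eq:module}
\I(\varphi\b)=\varphi\,\I(\b)\quad\text{ for every }\varphi\in\LIP_{bs}(\M).
\end{equation}

\noindent\textsc{Isometry.}
It remains to show that \(|\b|\leq\|V\|\). Take \(f,\varphi\in\LIP_{bs}(\M)\)
with \(\varphi\geq 0\), and let \((f_j)_j\) be given by Proposition
\ref{prop:approx}. Then \(f_j\to f\) in \(L^2(\mu)\), whence
\[\begin{split}
\int\varphi\,\b(f)\,\d\mu
&=-\int f\,\dv(\varphi\b)\,\d\mu
=-\lim_{j\to\infty}\int f_j\,\dv(\varphi\b)\,\d\mu
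=\lim_{j\to\infty}\int\varphi\,\d f_j[V]\,\d\mu\\
&\leq\varlimsup_{j\to\infty}\int\varphi\,\|V\|\,|\d_\H f_j|\,\d\mu
\leq\int\varphi\,\|V\|\,\lip_a(f)\,\d\mu.
\end{split}\]
The last step is the reverse Fatou lemma, which applies because
\(\varphi\,\|V\|\in L^1(\mu)\) and the functions \(|\d_\H f_j|\) are uniformly
bounded. Since \(\varphi\geq 0\) is arbitrary and \(f\) can be replaced by
\(-f\), we obtain \(|\b(f)|\leq\|V\|\,\lip_a(f)\) almost everywhere. In other
words, \(G=\|V\|\) is admissible in \eqref{eq:loc}, and so \(|\b|\leq\|V\|\)
almost everywhere.
\end{proof}

\subsection{The sub-Riemannian case}\label{ss:uiH}
\begin{proof}[Proof of Theorem \ref{thm:uiH}]
Write \(\langle\cdot,\cdot\rangle\) for the scalar product of the fibers
\(\mathcal D_x\), and let \(S\) be the closure of the image of \(\I\) in the
Hilbert space \(L^2(\H\M;\mu)\). Let \(\Gamma\) be the set of pairs
\((f,W)\in L^2(\mu)\oplus S\) such that
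\begin{equation}\label{eq:grad}
\int\big\langle W,\I(\b)\big\rangle\,\d\mu=-\int f\,\dv(\b)\,\d\mu
\quad\text{ for every }\b\in\Der(\M;\mu).
\end{equation}
This is a closed subspace, hence a Hilbert space. We show that \((f,W)\mapsto f\)
is a linear isometry from \(\Gamma\) onto \(W^{1,2}(\M,\dcc,\mu)\).

Let \((f,W)\in\Gamma\). By \eqref{eq:module}, \eqref{eq:grad}, and the identity
\(\|\I(\b)\|=|\b|\), the map \(L_f(\b)\coloneqq\langle W,\I(\b)\rangle\)
satisfies Definition \ref{def:Sobolev} with \(G=\|W\|\). So \(f\) is a Sobolev
function and \(|Df|\leq\|W\|\) almost everywhere.

Conversely, let \(f\in W^{1,2}(\M,\dcc,\mu)\). For every \(\b\in\Der(\M;\mu)\),
\[
\bigg|\int f\,\dv(\b)\,\d\mu\bigg|\leq\int|Df|\,|\b|\,\d\mu
\leq\big\||Df|\big\|_{L^2(\mu)}\,\|\I(\b)\|_{L^2(\H\M;\mu)}.
\]
By the Riesz theorem there is exactly one \(W\in S\) satisfying \eqref{eq:grad},
and \(\|W\|_{L^2(\H\M;\mu)}\leq\big\||Df|\big\|_{L^2(\mu)}\). By the previous
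paragraph this inequality is an equality, which completes the proof.
\end{proof}

\begin{remark}{\rm
If the Sobolev space is instead defined by relaxation (an equivalent approach,
see \cite{DM}), then Theorem \ref{thm:uiH} follows from Lemma \ref{lem:C1} and
Proposition \ref{prop:approx} without any use of derivations. Indeed, let
\({\rm Ch}\) be the lower semicontinuous envelope in \(L^2(\mu)\) of
\(\int\lip_a(f)^2\,\d\mu\), defined on \(\LIP_{bs}(\M)\). Let \(\bar Q\) be that
of the quadratic form \(Q(f)\coloneqq\int|\d_\H f|^2\,\d\mu\), defined on
\(C^\infty_c(\M)\). Lemma \ref{lem:C1} gives \({\rm Ch}\leq\bar Q\), while
Proposition \ref{prop:approx} and the reverse Fatou lemma give
\(\bar Q\leq{\rm Ch}\). The parallelogram identity for \(Q\), taken along optimal
sequences for \(f\) and \(g\), now yields
\[
{\rm Ch}(f+g)+{\rm Ch}(f-g)\leq 2\,{\rm Ch}(f)+2\,{\rm Ch}(g).
\]
Applying this to \((f+g)/2\) and \((f-g)/2\) gives the opposite inequality, so
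\({\rm Ch}\) is a quadratic form.
\fr}\end{remark}

\begin{thebibliography}{99}

\bibitem{ABB}
A.~Agrachev, D.~Barilari, and U.~Boscain,
\emph{A Comprehensive Introduction to Sub-Riemannian Geometry},
Cambridge Studies in Advanced Mathematics 181, Cambridge University Press, 2020.

\bibitem{BBI}
D.~Burago, Y.~Burago, and S.~Ivanov,
\emph{A Course in Metric Geometry},
Graduate Studies in Mathematics 33, American Mathematical Society, 2001.

\bibitem{CM}
M.~G.~Cowling and A.~Martini,
\emph{Sub-Finsler geometry and finite propagation speed},
in Trends in Harmonic Analysis, Springer, 2013; arXiv:1205.4087.

\bibitem{DM}
S.~Di Marino,
\emph{Sobolev and BV spaces on metric measure spaces via derivations and
integration by parts}, arXiv:1409.5620.

\bibitem{DGPS}
S.~Di Marino, N.~Gigli, E.~Pasqualetto, and E.~Soultanis,
\emph{Infinitesimal Hilbertianity of locally \({\rm CAT}(\kappa)\)-spaces},
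J. Geom. Anal. 31 (2021).

\bibitem{EP}
F.~Essebei and E.~Pasqualetto,
\emph{Variational problems concerning sub-Finsler metrics in Carnot groups},
arXiv:2202.08634.

\bibitem{FSS}
M.~Fornasier, G.~Savar\'{e}, and G.~E.~Sodini,
\emph{Density of subalgebras of Lipschitz functions in metric Sobolev spaces and
applications to Wasserstein Sobolev spaces},
J. Funct. Anal. 285 (2023); arXiv:2209.00974.

\bibitem{FSSC}
B.~Franchi, R.~Serapioni, and F.~Serra Cassano,
\emph{Approximation and imbedding theorems for weighted Sobolev spaces
associated with Lipschitz continuous vector fields},
Boll. Un. Mat. Ital. B (7) 11 (1997).

\bibitem{F}
K.~O.~Friedrichs,
\emph{The identity of weak and strong extensions of differential operators},
Trans. Amer. Math. Soc. 55 (1944).

\bibitem{GN}
N.~Garofalo and D.-M.~Nhieu,
\emph{Lipschitz continuity, global smooth approximations and extension theorems
for Sobolev functions in Carnot--Carath\'{e}odory spaces},
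J. Anal. Math. 74 (1998).

\bibitem{Gigli}
N.~Gigli,
\emph{On the differential structure of metric measure spaces and applications},
Mem. Amer. Math. Soc. 236 (2015).

\bibitem{GP}
N.~Gigli and E.~Pasqualetto,
\emph{Behaviour of the reference measure on RCD spaces under charts},
Comm. Anal. Geom. 29 (2021).

\bibitem{LLP}
E.~Le Donne, D.~Lu\v{c}i\'{c}, and E.~Pasqualetto,
\emph{Universal infinitesimal Hilbertianity of sub-Riemannian manifolds},
Potential Anal. 59 (2023); arXiv:1910.05962.

\bibitem{LP}
D.~Lu\v{c}i\'{c} and E.~Pasqualetto,
\emph{Infinitesimal Hilbertianity of weighted Riemannian manifolds},
Canad. Math. Bull. 63 (2020); arXiv:1809.05919.

\bibitem{NPS}
J.~N\'{u}\~{n}ez-Zimbr\'{o}n, E.~Pasqualetto, and E.~Soultanis,
\emph{Spaces with Riemannian curvature bounds are universally infinitesimally
Hilbertian}, arXiv:2508.05483.

\bibitem{PS}
E.~Paolini and E.~Stepanov,
\emph{Decomposition of acyclic normal currents in a metric space},
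J. Funct. Anal. 262 (2012).

\bibitem{RS}
L.~Rizzi and G.~Stefani,
\emph{Failure of curvature-dimension conditions on sub-Riemannian manifolds via
tangent isometries}, J. Funct. Anal. 285 (2023); arXiv:2301.00735.

\bibitem{W}
N.~Weaver,
\emph{Lipschitz algebras and derivations II. Exterior differentiation},
J. Funct. Anal. 178 (2000).

\end{thebibliography}
\end{document}
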